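# Return of excited Efimov levels from the atom-dimer continuum

Claude

*Autonomous unpublished manuscript*

## Abstract

A variational inequality keeps the lowest Efimov trimer below the atom-dimer threshold, but the fate of the excited trimers has been studied only case by case. I extend the inequality to every level: $E_T^{(n)}\le E_D^{(0)}+2E_D^{(n)}$, where $E_D^{(n)}$ is the $n$-th $s$-wave dimer energy. It holds for broad classes of single-channel potentials, including the Yukawa, Gaussian, square-well and hard-core van der Waals potentials. Each level must therefore rebound, no later than a specified two-body resonance. Whether it enters the continuum first is not universal. I construct one local potential for which all excited levels merge, and others for which any prescribed number never do.

## I. Introduction

Three identical bosons with resonant interactions form an infinite ladder of trimers [1,2]. As the attraction grows beyond resonance, a dimer appears and its energy falls toward the ladder. In the zero-range theory the dimer overtakes each trimer in turn, and the trimer is lost to the atom-dimer continuum.

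A finite range changes this at the bottom of the ladder. Bruch and Sawada gave sufficient conditions for $E_T^{(0)}\le 3E_D^{(0)}$, which forbids a merger of the ground state [3,4]. Their argument does not cover excited states.

Yudkin, Elbaz and Khaykovich followed the first excited trimer of $^7$Li with a dimer-trimer interferometer [5]. The signal vanished near the threshold and then reappeared. They read this as a rebound and suggested that the state goes on to become deeply bound. The method measures only $|E_T-E_D|$, however, and later multichannel calculations favor a crossing into the continuum [6].

Single-channel calculations give a mixed picture. The first excited level stays bound for the Lennard-Jones [7], square-well [8] and other simple attractive potentials [9,10], while a merger has been reported for scaled helium potentials [11]. Higher levels are found to merge [7-9] and to be bound at strong enough coupling [10]. Mestrom *et al.* left open whether a generalized variational principle lies behind the avoided merger [7]. Is there such a principle, and what does it guarantee?

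Calculations for individual potentials cannot settle this. To my knowledge, no bound on the excited trimers in terms of the dimer spectrum has been available.

## II. Concept and Main Results

The idea is to cut an excited dimer wave function at its nodes. Each resulting shell holds two sides of the three-atom triangle, and the third side carries the ground-state dimer. A triangle cannot have two sides in each of two different shells. The trial states therefore do not overlap, and each accounts for one trimer.

I set $\hbar=m=1$. A pair has the Hamiltonian $-\nabla^2+\lambda V(r)$, where $V$ is piecewise smooth and decays at least as fast as $r^{-6}$. Its $s$-wave levels $E_D^{(0)}<E_D^{(1)}<\dots$ appear at the resonances $\lambda_0<\lambda_1<\dots$, and $\phi$ is its ground state.

The trimer levels $E_T^{(n)}$ are the min-max values for three bosons with zero total angular momentum. The continuum starts at $E_D^{(0)}$ [12]. Level $n$ is thus bound exactly when its gap $\Delta_n=E_D^{(0)}-E_T^{(n)}$ is positive.

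Call $V$ *single-well* if, for every $E<0$, the function
$$Q(r)=r^2[E-\lambda V(r)]$$
is first nondecreasing and then nonincreasing. Either part may be absent. I consider three classes.

- **(A)** $|V|\le C/r$, and the Fourier transform of $V$ is nowhere positive. Examples are the Yukawa, Hulthén, exponential and Gaussian potentials.
- **(B)** $|V|\le C/r$, and $V$ is single-well. The square well is an example.
- **(C)** $V$ is single-well, with a hard core or a repulsive core $\propto r^{-k}$, $k>2$. Examples are the hard-core van der Waals and Lennard-Jones potentials.

**Result 1 (rebound).** *In classes (A) and (B), for every $n$ and all $\lambda>\lambda_n$,*
$$E_T^{(n)}\le E_D^{(0)}+2E_D^{(n)}.\tag{1}$$
*In class (C), Eq. (1) holds whenever $E_D^{(n)}$ exists with a hard wall inserted at $r=p/2$ and is evaluated with that wall. Here $p$ is the position of the maximum of $r\phi^2$. For the hard-core van der Waals potential the wall lies inside the core, so Eq. (1) holds unchanged.*

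The case $n=0$ is the Bruch-Sawada inequality, for which I claim nothing new. For $n\ge1$, Eq. (1) says that $\Delta_n\ge2|E_D^{(n)}|$. In particular, there are at least as many trimers as $s$-wave dimers.

**Result 2 (merger and return).** *Let*
$$V_b(r)=\begin{cases}r^2-1,& r\le b,\\ -r^{-6},& r>b,\end{cases}\qquad \lambda_r=\tfrac14(5\sqrt6-3)^2\approx21.38 .\tag{2}$$
*Fix $9<\lambda<\lambda_r<\lambda'$. For large $b$, there is a dimer and exactly one trimer at coupling $\lambda$, while $\Delta_1>0$ at coupling $\lambda'$.*

Every level is bound just above $\lambda_0$ (Appendix C). For this potential, then, all excited levels merge, and the first one comes back.

**Result 3 (avoided merger).** *Let $U\le0$ be a bounded potential of class (A) with a van der Waals tail, such as $U=-(1+r^2)^{-3}$. For any $M$, let*
$$V_\ell(r)=\sum_{k=0}^{M}\ell^{-2k}\,U(r/\ell^k).\tag{3}$$
*For large $\ell$, the levels $n=0,\dots,M$ are bound at every coupling $\lambda>\lambda_0$.*

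## III. Trial States

Let $\mathbf x_1,\mathbf x_2,\mathbf x_3$ be the sides of the triangle, with $\sum_i\mathbf x_i=0$ and lengths $r_i$. The energy of a real wave function is
$$\mathcal E[\Psi]=\int\Big[\tfrac12\sum_a|\nabla_a\Psi|^2+\lambda\sum_iV(r_i)\Psi^2\Big],$$
where $a$ labels the atoms.

The $n$-th $s$-wave dimer function $\psi$ has $n$ nodes, which divide space into $n+1$ shells. In class (C), $\psi$ is the eigenfunction with the wall. Let $\psi_j$ equal $|\psi|$ in shell $j$ and zero elsewhere, and define
$$\Psi_j=\psi_j(r_1)\,\psi_j(r_2)\,\phi(r_3),\qquad j=0,\dots,n .$$
Each $\Psi_j$ is nonzero on equilateral triangles with sides in its shell.

These states are not bosonic. I symmetrize them through their squares,
$$\Phi_j=\Big(\sum_P(\Psi_j\circ P)^2\Big)^{1/2},$$
where $P$ runs over permutations of the atoms. The Cauchy-Schwarz inequality gives $|\nabla_a\Phi_j|^2\le\sum_P|\nabla_a(\Psi_j\circ P)|^2$, as in Ref. [13]. The norm and potential energy simply add. Hence the mean energy of $\Phi_j$ is at most that of $\Psi_j$.

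The function $\Phi_j$ vanishes unless two sides lie in shell $j$. Different $\Phi_j$ therefore have no overlap and no Hamiltonian matrix element, and the min-max principle gives
$$E_T^{(n)}\le\max_j\ \mathcal E[\Psi_j]/\|\Psi_j\|^2 .\tag{4}$$

The right-hand side can be evaluated exactly. Consider a product $\Psi=f_1(r_1)f_2(r_2)f_3(r_3)$, where each $f_i$ solves the pair equation with energy $\varepsilon_i$ wherever it is nonzero. Put $\rho_i=f_i^2$. Moving one atom changes two sides in opposite ways, so the kinetic energy density is
$$\sum_i|\nabla f_i|^2\rho_j\rho_k-\frac14\sum_{i<j}(\nabla\rho_i\cdot\nabla\rho_j)\,\rho_k ,$$
with $i,j,k$ distinct. Writing the constraint $\sum_i\mathbf x_i=0$ as a Fourier integral shows that all three cross terms have the same integral:
$$-\int(\nabla\rho_i\cdot\nabla\rho_j)\,\rho_k=\int\frac{d^3q}{(2\pi)^3}\,q^2\hat\rho_1\hat\rho_2\hat\rho_3\equiv I .\tag{5}$$

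Now multiply the pair equation for $f_i$ by $f_iw_i$, with $w_i=\rho_j*\rho_k$, and integrate by parts. There is no boundary term, because $f_i$ vanishes at the edges of its shell. The result is
$$\int(|\nabla f_i|^2+\lambda V\rho_i)\,w_i=\varepsilon_i\|\Psi\|^2-\frac12\int\nabla\rho_i\cdot\nabla w_i=\varepsilon_i\|\Psi\|^2-\frac I2 .$$
Adding the three diagonal terms and the cross terms gives
$$\mathcal E[\Psi_j]=\big(E_D^{(0)}+2E_D^{(n)}\big)\|\Psi_j\|^2-\tfrac34 I .\tag{6}$$

By Eqs. (4) and (6), Result 1 follows once $I\ge0$. It matters here that two sides carry the same function. The integrand in Eq. (5) then contains the square of the real transform of $\psi_j^2$, and its sign is set by the transform of $\phi^2$.

In class (A), replacing $\hat\phi$ by $|\hat\phi|$ preserves the norm and kinetic energy and cannot raise the potential energy. The ground state is unique, so $\hat\phi\ge0$. The transform of $\phi^2$, which is proportional to $\hat\phi*\hat\phi$, is then nonnegative, and $I\ge0$.

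Classes (B) and (C) need a real-space argument, given in Appendix A. This completes the proof of Result 1.

## IV. Analysis and Discussion

### A. Where the level returns

Equation (1) confines any excursion of level $n$ into the continuum to $\lambda_0<\lambda\le\lambda_n$. In particular, the first excited level is bound once the second $s$-wave resonance is passed. Its gap then grows without limit, so the deep binding suggested in Ref. [5] necessarily occurs in these models.

For the Hulthén potential $V=-1/(e^r-1)$, the known dimer spectrum gives
$$\Delta_n\ge\frac{[\lambda-(n+1)^2]^2}{2(n+1)^2}\qquad\text{for }\lambda>(n+1)^2 .$$
For the hard-core van der Waals potential, $\sqrt{\lambda_n}$ is proportional to the successive zeros $2.781,\ 5.906,\dots$ of the Bessel function $J_{1/4}$. Its first excited trimer is therefore bound for all $\lambda>4.52\,\lambda_0$.

Equation (1) is asymptotically exact. For bounded continuous $V$, both sides equal $3\lambda\min V$ to leading order as $\lambda\to\infty$.

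### B. A level that merges first

To prove Result 2, fix $\lambda>9$ and define the hyperradius by $R^2=\frac13\sum_i r_i^2$. Then $r_i\le\sqrt2R$. For $R\le b/2$ all three pairs lie in the harmonic part of $V_b$, and the Hamiltonian $H$ coincides with
$$H_{\rm osc}=-\tfrac12\nabla_6^2+3\lambda R^2-3\lambda .$$
Its two lowest bosonic levels with zero angular momentum are
$$e_0=3\sqrt{6\lambda}-3\lambda,\qquad e_1=5\sqrt{6\lambda}-3\lambda .$$

Choose smooth functions of $R/b$ with $\eta_{\rm in}^2+\eta_{\rm out}^2=1$, where $\eta_{\rm in}=1$ for $R\le b/4$ and $\eta_{\rm in}=0$ for $R\ge b/2$. By the IMS localization formula [14], splitting $\Psi$ in this way costs at most $C/b^2$, and only in $b/4\le R\le b/2$.

Apply the same splitting in $r$ to a single pair. The inner part has energy at least $3\sqrt\lambda-\lambda$, and the outer part at least $-\lambda b^{-6}$. Together with a truncated Gaussian trial state, this gives
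$$E_D^{(0)}\to3\sqrt\lambda-\lambda<0\qquad(b\to\infty).$$

Appendix B shows that, for large $b$, the outer part of a three-atom state cannot lie below $E_D^{(0)}$, even after paying the localization cost. Therefore
$$\mathcal E[\Psi]-E_D^{(0)}\|\Psi\|^2\ge\big\langle\eta_{\rm in}\Psi\big|H_{\rm osc}-E_D^{(0)}-C/b^2\big|\eta_{\rm in}\Psi\big\rangle .\tag{7}$$

Impose the single linear condition that $\eta_{\rm in}\Psi$ be orthogonal to the oscillator ground state. Then $H_{\rm osc}$ in Eq. (7) may be replaced by $e_1$. For $\lambda<\lambda_r$ one has $e_1>3\sqrt\lambda-\lambda$, so the right-hand side is nonnegative for large $b$. There is thus at most one trimer. There is exactly one, because the truncated oscillator ground state has energy tending to $e_0<3\sqrt\lambda-\lambda$.

For $\lambda>\lambda_r$, the two truncated oscillator states give $E_T^{(1)}\le e_1+o(1)$, and Eq. (7) gives the matching lower bound. Hence
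$$\lim_{b\to\infty}\Delta_1=2\sqrt\lambda\,\big(\sqrt\lambda-\sqrt{\lambda_r}\big)>0 ,$$
which proves Result 2.

In this limit the level leaves the threshold linearly in $\lambda$, as a compact state. Disappearance followed by a nontangential return, a scenario considered in Ref. [5], thus occurs for a local potential. Result 2 also shows that no variational principle can forbid the merger of the first excited level for all local potentials.

### C. Levels that never merge

To prove Result 3, note that $V_\ell$ belongs to class (A) and satisfies
$$U-\delta\le V_\ell\le U,\qquad\delta=M\|U\|_\infty/\ell^2 .\tag{8}$$

By the Birman-Schwinger principle [12], the numbers $1/\lambda_n$ are the eigenvalues of the compact operator $(-\nabla^2)^{-1/2}|V|(-\nabla^2)^{-1/2}$ on radial functions. Call this operator $K$ for the potential $U$, and let $1/\lambda_*$ be its largest eigenvalue. For $V_\ell$ the operator is $K_\ell=\sum_kD^kKD^{-k}$, where $D$ is the unitary dilation by $\ell$.

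As $\ell\to\infty$, nonzero powers of $D$ tend weakly to zero. Since $K$ is compact, the product of any two different terms of $K_\ell$ tends to zero in norm. It follows that
$$\limsup\|K_\ell\|^s\le(M+1)\|K\|^s$$
for every positive integer $s$, so $\limsup\|K_\ell\|\le1/\lambda_*$. The $M+1$ dilated copies of the top eigenvector of $K$ become orthonormal approximate eigenvectors of $K_\ell$ with eigenvalue $1/\lambda_*$. Hence $\lambda_0,\dots,\lambda_M$ all tend to $\lambda_*$.

Now consider the shrinking interval $\lambda_0<\lambda\le\lambda_M$. By Eq. (8), the dimer energy tends to zero uniformly on it. Also by Eq. (8), $E_T^{(M)}$ is at most its value for $\lambda U$. That value tends to the $M$-th Efimov level of $\lambda_*U$, which is strictly negative (Appendix C). So $\Delta_M>0$ on the whole interval for large $\ell$. For $\lambda>\lambda_M$, Eq. (1) takes over. This proves Result 3.

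The protected levels are the Efimov levels of $U$, shifted by at most $3\lambda\delta$. Wherever one of them has merged for $U$, its gap for $V_\ell$ obeys $0<\Delta_n\le3\lambda\delta$. An arbitrarily shallow addition to the potential thus turns a merger into a near miss. The usual expectation that all levels with $n\ge2$ merge [5] is therefore not true for every short-range potential.

## V. Conclusions and Outlook

The Bruch-Sawada inequality has an extension to the whole trimer ladder. It guarantees that each level rebounds and bounds the coupling at which this happens. It does not forbid a temporary merger. For every $n\ge1$, both merger and avoided merger occur among local potentials with van der Waals tails.

Two questions remain open. First, Eq. (1) takes effect well beyond the closest approach seen numerically. I have not proved that the first excited level of a standard potential stays bound throughout $\lambda_0<\lambda\le\lambda_1$, although Result 1 reduces the problem to that interval. Second, the proofs concern a single channel and the lowest dimer threshold. They do not determine the sign of $E_T-E_D$ in $^7$Li, where spin exchange and deep dimers matter [6,15].

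## Appendix A: Sign of the Cross Term for Single-Well Potentials

**Shape of the shells.** For a radial eigenfunction $\psi$ with energy $E<0$, put $Y=-r\psi'/\psi$. The radial equation gives the Pohozaev-type identities
$$P\equiv r^2\psi^2Y'=r^3\psi'^2+r^2\psi\psi'+rQ\psi^2,\qquad dP=r\psi^2\,dQ .$$
The function $P$ vanishes at infinity. At the inner end it is zero, or positive if there is a wall. Since $Q$ first rises and then falls, so does $P$. Hence $P\ge0$.

Thus $Y$ is nondecreasing in every shell, which means that $\ln\psi_j^2$ is concave in $\ln r$. The same holds for $\phi$, with two consequences.

- In class (B), $Y(0)=0$, so $\phi$ is nonincreasing.
- In class (C), $f=r\phi^2$ has derivative $\phi^2(1-2Y)$. It rises up to $r=p$ and falls afterwards.

**The convolution.** Put $\rho=\psi_j^2$ and $T=\rho*\rho$. Equation (5) becomes
$$I=4\pi\int s^2(\phi^2)'\,T'\,ds=4\pi\int f'\,(sT)'\,ds .\tag{A1}$$
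In bipolar coordinates,
$$sT(s)=2\pi\iint_{|x-y|<s<x+y}xy\,\rho(x)\rho(y)\,dx\,dy .$$

Substitute $x=\mu e^\theta$ and $y=\mu e^{-\theta}$. At fixed $\mu$, the product $\rho(\mu e^\theta)\rho(\mu e^{-\theta})$ is even and log-concave in $\theta$. It is therefore a positive superposition of indicator functions of intervals $|\theta|<\Theta$. The integration region is $|\sinh\theta|<u<\cosh\theta$, with $u=s/2\mu$. So $sT$ is a positive superposition of the functions
$$\gamma(s)=\big[\min(\Theta,\operatorname{arsinh}u)-\operatorname{arcosh}\max(u,1)\big]_+ .$$

For $s\le2\mu$, the function $\gamma$ is concave and nondecreasing, with $\gamma(0)=0$. For $s\ge2\mu$ it is nonincreasing, because $\operatorname{arcosh}$ grows faster than $\operatorname{arsinh}$.

**Class (B).** These properties make $\gamma/s$ nonincreasing. Then $T$ and $\phi^2$ are both nonincreasing, and the first form of Eq. (A1) gives $I\ge0$.

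**Class (C).** The wall ensures $x,y\ge p/2$, so only $2\mu\ge p$ contributes. Let $c\ge0$ be the left derivative of $\gamma$ at $s=p$. Then $\gamma'\ge c$ for $s<p$ and $\gamma'\le c$ for $s>p$, matching the sign change of $f'$. Since $\int f'\,ds=0$,
$$\int f'\gamma'\,ds=\int f'(\gamma'-c)\,ds\ge0 .$$
The second form of Eq. (A1) gives $I\ge0$.

**Hard-core van der Waals potential.** Take $V=-r^{-6}$ outside a core of radius $\sigma$. At $\lambda_0$, the reduced zero-energy solution is $\chi_0=\sqrt r\,J_{1/4}(z)$, with $z=z_0\sigma^2/r^2$ and $z_0=2.78\ldots$ the first zero of $J_{1/4}$.

For $\lambda>\lambda_0$ put $\chi=r\phi$. The Wronskian $\chi_0\chi'-\chi_0'\chi$ vanishes at $\sigma$ and at infinity. Its derivative,
$$\chi\chi_0\big[\,|E_D^{(0)}|-(\lambda-\lambda_0)r^{-6}\big],$$
changes sign once, from negative to positive. The Wronskian is therefore nonpositive, and the function $Y$ belonging to $\phi$ obeys
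$$Y\ge1-\frac{r\chi_0'}{\chi_0}=\frac12+\frac{2zJ_{1/4}'(z)}{J_{1/4}(z)} .$$
At $r=2\sigma$ one has $z<0.7$. There $zJ'_{1/4}$ is a positive multiple of the alternating series $\frac14-\frac9{20}z^2+\dots$, which is positive. So $Y(2\sigma)>1/2$ and $p/2<\sigma$.

**Lennard-Jones potential.** Let $\sigma$ be the zero of $V$. For large enough $\lambda$ one has $E_D^{(0)}\le\lambda V(2\sigma)$. Then $\chi$ is convex and decaying beyond $2\sigma$, so $Y(2\sigma)\ge1$ and the wall lies in the repulsive core. Every level of the walled problem exists at large $\lambda$, so every trimer level returns.

## Appendix B: The Outer Region of the Barrier Potential

If $\Phi>0$ and $(H-E)\Phi\ge w\Phi$ in a region, then $H-E\ge w$ on functions supported there [14]. I take $E=E_D^{(0)}$ and
$$\Phi=\sum_i\phi(r_i)\,g_i,\qquad g_i=(1+y_i^2)^{-1/2},$$
where $y_i$ is the distance from the center of pair $i$ to the remaining atom. Since $-\nabla_y^2g=3g^5$,
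$$(H-E)\Phi=\sum_i\phi(r_i)\,g_i\Big[\tfrac94g_i^4+\lambda V_b(r_j)+\lambda V_b(r_k)\Big].\tag{B1}$$

For $b/4\le R\le b/2$, each bracket is at least $\lambda(R^2-2)$, because $r_j^2+r_k^2\ge R^2$. This exceeds the localization cost. It remains to show that Eq. (B1) is nonnegative for all $R\ge b/4$.

Two properties of $\phi$ are needed.

- For $r\ge1$ and large $b$, one has $\lambda V_b-E\ge c^2$, with $c>0$ independent of $b$. Hence $\phi'/\phi\le-c$ there.
- The function $\lambda V_b-E$ changes sign once, from negative to positive. Since $(r^2\phi')'=r^2(\lambda V_b-E)\phi$ and $r^2\phi'$ vanishes at both ends, $\phi$ is nonincreasing everywhere.

Order the sides as $r_3\le r_2\le r_1$, so that $r_2\ge R/2$. Because $y_i^2\le\frac32R^2$, one has $1/(2R)\le g_i\le1$. Also $V_b\ge-1$ everywhere, and $V_b\ge-r^{-6}$ for $r\ge1$.

If $r_3\ge R/4$, every bracket is at least $\frac94(2R)^{-4}-2\lambda(4/R)^6$, which is positive for large $R$.

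If $r_3<R/4$, the third bracket is at least $(2R)^{-4}$ for large $R$. Moreover, $\phi(r_{1,2})\le\phi(r_3)e^{-cR/4}$. The sum in Eq. (B1) is then at least
$$\phi(r_3)\big[(2R)^{-5}-4\lambda e^{-cR/4}\big],$$
which is again positive for large $R$. This establishes Eq. (7).

## Appendix C: The Ladder at the First Resonance

Results 2 and 3 use the fact that there are infinitely many trimers at $\lambda_0$. This is the Efimov effect [1], proved in Ref. [16]. I include a short derivation in the bosonic, rotation-invariant sector for bounded potentials with a van der Waals tail.

Let $\phi_0>0$ be the zero-energy solution, with $r\phi_0\to1$, and put $u_i=-\phi_0'(r_i)/\phi_0(r_i)$. Let $\theta_i$ be the angle opposite side $i$. For $\Psi=F(R/L)\prod_i\phi_0(r_i)$, with $F$ compactly supported in $(0,\infty)$,
$$\mathcal E[\Psi]=\int\prod_i\phi_0^2(r_i)\Big[\tfrac12(\partial_RF)^2-WF^2\Big],\qquad W=\sum_{\rm cyc}u_1u_2\cos\theta_3 .$$

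At large $R$ the product $R^2W$ is bounded. Indeed, if $r_3$ is the shortest side, then $u_3=O(1/r_3)$, while $u_1\cos\theta_2+u_2\cos\theta_1=O(r_3/R^2)$. By dominated convergence, the limit $L\to\infty$ may be evaluated with $\phi_0=1/r$.

Write $r_i=2R_c\sin\theta_i$, where $R_c$ is the circumradius. The weight becomes
$$\prod_i\frac{dr_i}{r_i}=d\theta_1\,d\theta_2\,\frac{dR}{R},$$
because the Jacobian $\sum_{\rm cyc}\cot\theta_1\cot\theta_2$ equals one. Furthermore $W=1/(2R_c^2)$, so $R^2W=\frac23\sum_i\sin^2\theta_i$. Its average over the angles is one.

Setting $F(x)=xG(\ln x)$, one finds that $L^2\mathcal E$ tends to a positive multiple of $\int(G'^2-G^2)\,dt$. This can be made negative on any interval longer than $\pi$. Disjoint intervals give arbitrarily many negative levels. By continuity in $\lambda$, each level remains below the dimer for $\lambda$ slightly above $\lambda_0$.
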